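\documentclass[a4paper,11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\cp}{\mathbb{C}}
\newcommand{\qp}{\mathbb{Q}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\zp}{\mathbb{Z}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Pic}{Pic}

\newtheorem{thr}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\title{A short proof of the interpolation theorem\\ in toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Weimann characterized, by means of traces and norms, the families of analytic
germs in a smooth projective toric variety which lie on an algebraic
hypersurface of given degree and class. We give an elementary proof. The trace
condition is necessary by Liouville's theorem and sufficient by Lagrange's
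series, and the class is found by counting zeros on a curve.
\end{abstract}

\section{Introduction}

Let $X$ be a complex projective manifold of dimension $n\ge 2$. This note
concerns the following question.

\medskip
\noindent
{\it Given smooth analytic hypersurface germs $V_1,\ldots,V_N$ at distinct
points $p_1,\ldots,p_N$ of $X$, how can one tell that
$V=V_1\cup\cdots\cup V_N$ is part of an algebraic hypersurface of prescribed
degree, or of prescribed class?}

\medskip
\noindent
For $X=\pp^n$, the answer is obtained by cutting $V$ with a moving line.
Suppose that the germs are transversal to the $x_n$-axis at points of $\cp^n$,
and write the nearby lines as $x_k=t_k+b_kx_n$, $1\le k\le n-1$.

\begin{thr}[Wood \cite{Wood}]
The germs lie on a hypersurface of degree $N$ exactly when the sum of the
$x_n$-coordinates of their $N$ intersection points with the line is an affine
function of $t$, for every small $b$.
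\end{thr}

Weimann \cite{Wei} extended this criterion to toric varieties, and it is his
theorem that we reprove. (We refer throughout to the arXiv version of
\cite{Wei}.) From now on $X$ is a smooth projective toric variety, $U=\cp^n$ is
an invariant affine chart containing $V$, and $L_1,\ldots,L_{n-1}$ are very
ample line bundles. Algebraic hypersurfaces $Z\subset X$ are reduced, possibly
reducible, and their degree is the intersection number
$$
\deg Z=[Z]\cdot L_1\cdots L_{n-1}.
$$

As $\Pic(U)=0$, we can write $L_k=\oo_X(R_k)$ with $R_k$ supported in
$X\setminus U$, and regard the sections of $L_k$ as polynomials on $U$. They
form a torus-invariant space, which is therefore spanned by monomials. Since
they have no common zero and separate tangent vectors at $0\in U$,
\begin{equation}\tag{A}
1,x_1,\ldots,x_n\ \text{ are sections of every } L_k .
\end{equation}
The section $1$ vanishes at every point $z$ of $X\setminus U$, for otherwise
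the functions $x_i$ would be bounded near $z$.

A \emph{parameter} is a pair $a=(t,P)$, where $t\in\cp^{n-1}$ and
$P=(P_1,\ldots,P_{n-1})$, each $P_k$ being a section of $L_k$ with $P_k(0)=0$.
Let $C_a\subset X$ be the common zero set of the sections $P_k-t_k$. Then
$C_a\cap U=\{P(x)=t\}$, and $C_a\setminus U$ does not depend on $t$. The $t_k$
are the constant coefficients $a_{k0}$ of \cite{Wei}, and we put
$\partial_k=\partial/\partial t_k$.

We assume that for some parameter $a^0$ these equations cut each $V_j$
transversally at $p_j$. Choose small, disjoint, connected representatives of
the germs and a small polydisc $\Omega$ around $a^0$. For $a\in\Omega$, the
curve $C_a$ meets $V_j$ in a single point $p_j(a)$, which is holomorphic in
$a$. The \emph{trace} and the \emph{norm} of a polynomial $f$ are the
holomorphic functions on $\Omega$ given by
$$
\Tr_V(f)(a)=\sum_{j=1}^N f(p_j(a)),\qquad
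\Nm_V(f)(a)=\prod_{j=1}^N f(p_j(a)).
$$

\begin{thr}\label{main}
The following conditions are equivalent.
\begin{enumerate}
\item[\rm(i)] $V$ lies on an algebraic hypersurface $\wt V\subset X$ of
degree $N$.
\item[\rm(ii)] The traces $\Tr_V(x_1),\ldots,\Tr_V(x_n)$ are affine in $t$.
\item[\rm(iii)] There is an integer $d\ge1$ such that
$\partial_k^{\,d}\Tr_V(x_i)=0$ for all $i$ and $k$.
\end{enumerate}
When they hold, $\wt V$ is the Zariski closure of $V$.
\end{thr}

The equivalence of (i) and (ii) is the main theorem of \cite{Wei} (Theorem~2
there). Condition (iii) comes at no extra cost. The supplement stated in
\cite{Wei}, that one coordinate is usually enough, is proved in
Remark~\ref{one}.

To identify the class of $\wt V$, take very ample effective divisors
$E_1,\ldots,E_r$ supported in $X\setminus U$ whose classes are a basis of
$\Pic(X)\otimes\qp$. For $\alpha\in\Pic(X)$ set
$$
\delta_i(\alpha)=\alpha\cdot E_i\cdot L_2\cdots L_{n-1}.
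$$

\begin{thr}\label{class}
Assume the conditions of Theorem~\ref{main}. For $f\in H^0(X,\oo_X(E_i))$, the
norm $\Nm_V(f)$ is a polynomial in $t_1$ of degree at most
$\delta_i([\wt V])$, with equality for generic $f$. Moreover $[\wt V]=\alpha$
if and only if, for each $i$, this generic degree equals $\delta_i(\alpha)$.
\end{thr}

This is Theorem~4 of \cite{Wei}, with the genericity of $f$ made explicit. A
general position assumption on $f$ appears in the proof given there, and it
cannot be dropped (Remark~\ref{generic}).

\medskip
In \cite{Wei}, the direct implication of Theorem~\ref{main} is obtained by
writing traces as Grothendieck residues, comparing Newton polytopes, and
applying Khovanskii's toric Abel--Jacobi theorem \cite{Kho}. We only observe
that the traces grow linearly. Such a use of Liouville's theorem is classical
in algebraicity criteria; see for instance Rudin \cite{Rud}.

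For the converse, we keep from \cite{Wei}, which builds on \cite{Wood}, the
idea of proving that power sums are polynomial and then using Newton's
identities. There this is done by an induction based on the shock-wave equation
of Henkin and Passare \cite{HP}. Here all the power sums appear at once, as the
Taylor coefficients of one trace. The tool is Lagrange's series, which is the
classical power series solution of that equation. We then count the points of
the Zariski closure of $V$ on $C_a$, which gives its degree directly. For
Theorem~\ref{class}, a count of zeros on a curve replaces the resultants and
the product formula of \cite{Wei}.

Closely related are the trace tests of numerical algebraic geometry
\cite{SVW,LRS,BB}. They include versions of the direct implication, for linear
slices and for sparse systems. Their converse statements start from a variety
already known to be algebraic, so they do not apply to analytic germs.

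Section 2 contains the proof of Theorem~\ref{main}, and Section 3 that of
Theorem~\ref{class}.

\section{Proof of Theorem \ref{main}}

We use Bertini's theorem in the following form. Given a hypersurface
$Z\subset X$, there is a dense Zariski open set of parameters $a$ for which the
equations of $C_a$ cut $Z$ transversally, at smooth points, in exactly $\deg Z$
points. We call these parameters \emph{generic for $Z$}. Shrinking this open
set, one can make $C_a$ avoid any given subvariety of dimension at most $n-2$.

\subsection{Direct implication}

Assume (i), and let $a=(t^*,P)\in\Omega$ be generic for $\wt V$. The $N$ points
of $\wt V\cap C_a$ can only be the $p_j(a)$, so they all lie in $U$.

Hence, at a point $z\in\wt V\setminus U$, one of the sections $P_k-t_k^*$ does
not vanish. By (A), the quotients $x_i/(P_k-t_k^*)$ are holomorphic near $z$,
and thus locally bounded. As $\wt V$ is compact, there is a constant $c$ such
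that
\begin{equation}\label{growth}
\|x\|\le c\,(1+\|P(x)\|)\qquad\text{for all } x\in\wt V\cap U .
\end{equation}

Keep $P$ fixed. The $t$ for which $(t,P)$ is generic for $\wt V$ form a Zariski
open neighbourhood $G$ of $t^*$ in $\cp^{n-1}$. For $t\in G$, the $N$ points of
$\wt V\cap C_{(t,P)}$ lie in $U$, because $C_{(t,P)}\setminus U$ does not
depend on $t$. By transversality, their sum $T(t)\in\cp^n$ is holomorphic on
$G$, and \eqref{growth} gives
$$
\|T(t)\|\le Nc\,(1+\|t\|).
$$
So $T$ extends to $\cp^{n-1}$ by Riemann's extension theorem, and it is affine
by Liouville's theorem. Near $t^*$, the components of $T$ are the traces
$\Tr_V(x_i)(t,P)$. All second derivatives in $t$ of these traces therefore
vanish at $a$. Such parameters $a$ are dense in $\Omega$, which proves (ii).
Clearly (ii) implies (iii).

\subsection{Converse implication}

We recall Lagrange's series \cite[\S7.32]{WW}, with its usual proof.

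\begin{lem}[Lagrange]\label{lag}
Let $\varphi$ be holomorphic near $w\in\cp$. For small $s$, the equation
$\tau=w+s\varphi(\tau)$ has a unique root $\tau$ near $w$, and
$$
\tau-w=\sum_{m\ge1}\frac{s^m}{m!}\,(\varphi^m)^{(m-1)}(w).
$$
\end{lem}

\begin{proof}
Put $g(z)=1-s\varphi(z)/(z-w)$. Fix a small circle around $w$, and take $s$ so
small that $|g-1|<1$ on it. Rouch\'e's theorem gives exactly one root inside,
and
$$
2\pi i\,(\tau-w)=\oint z\,\frac{dg}{g}=-\oint\log g\,dz
=\sum_{m\ge1}\frac{s^m}{m}\oint\frac{\varphi(z)^m}{(z-w)^m}\,dz .
$$
Now apply Cauchy's formula.
\end{proof}

Assume (iii). Fix a linear form $u$ on $\cp^n$ and an index $k$. For
$a=(t,P)\in\Omega$ and small $s$, let $a_s$ be obtained from $a$ by replacing
$P_k$ with $P_k-su$. It is a parameter by (A). Put
$$
\varphi(\tau)=u\bigl(p_j((t_1,\ldots,\tau,\ldots,t_{n-1}),P)\bigr),
$$
with $\tau$ in position $k$. The point $q=p_j(a_s)$ of $V_j$ satisfies
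$P_l(q)=t_l$ for $l\ne k$, and $P_k(q)=t_k+su(q)$. For $\tau=P_k(q)$ we thus
have $u(q)=\varphi(\tau)$ and $\tau=t_k+s\varphi(\tau)$. Lemma~\ref{lag}
expands $su(q)=\tau-t_k$ in powers of $s$. Dividing by $s$ and summing over
$j$, we get
\begin{equation}\label{key}
\Tr_V(u)(a_s)=\sum_{m\ge1}\frac{s^{m-1}}{m!}\,
\partial_k^{\,m-1}\Tr_V(u^m)(a).
\end{equation}
By (iii), $\partial_k^{\,d}$ kills the left-hand side, hence each of its Taylor
coefficients in $s$. So $\partial_k^{\,m-1+d}\Tr_V(u^m)=0$ for all $m$ and $k$,
and every power sum $\Tr_V(u^m)$ is a polynomial in $t$. By Newton's
identities, for each fixed $P$,
$$
F(Y,t)=\prod_{j=1}^N\bigl(Y-u(p_j(t,P))\bigr)
$$
is a polynomial in $(Y,t)$.

Let $W$ be the Zariski closure of $V$ in $U$, and let $a=(t,P)\in\Omega$. A
point $x\in V_j$ near $p_j(a)$ is equal to $p_j(P(x),P)$, so the polynomial
$$
Q(x)=F(u(x),P(x))
$$
vanishes at $x$. Thus $Q$ vanishes on each connected manifold $V_j$, and hence
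on $W$. At a point of $C_a$ we have $P(x)=t$, so this says
\begin{equation}\label{prod}
\prod_{j=1}^N\bigl(u(q)-u(p_j(a))\bigr)=0\qquad\text{for all } q\in W\cap C_a .
\end{equation}
If $q$ were none of the $p_j(a)$, a general $u$ would make every factor
nonzero. Therefore
\begin{equation}\label{fibre}
W\cap C_a=\{p_1(a),\ldots,p_N(a)\}\qquad\text{for all } a\in\Omega .
\end{equation}

In particular $W\ne U$, since $C_a\cap U$ is infinite. The Zariski closure of
each $V_j$ is irreducible of dimension at least $n-1$, so $W$ is a
hypersurface. Let $\wt V$ be its closure in $X$. Since $\wt V\setminus U$ has
dimension at most $n-2$, we can choose $a\in\Omega$ generic for $\wt V$ and
such that $C_a$ avoids $\wt V\setminus U$. Then \eqref{fibre} gives
$\deg\wt V=N$, which is (i). Any other hypersurface containing $V$ has an
additional component, and hence a larger degree. \qed

\begin{rem}\label{one}
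\emph{It is enough to assume (iii) for the trace of one linear form $u$ which
is constant on none of the $V_j$.} An example is $u=x_n$, when no tangent space
$T_{p_j}V_j$ is $\{x_n=0\}$.

Indeed, \eqref{prod} still holds for this $u$ and all $a\in\Omega$, and we only
need to recover \eqref{fibre}. Suppose that $q\in W\cap C_a$ is none of the
$p_j(a)$. Choose an affine function $\ell$ which vanishes at $q$ and at no
$p_j(a)$. For small $s\in\cp^{n-1}$, the equations $P_k-t_k=s_k\ell$ define a
curve $C_{b(s)}$ through $q$. By \eqref{prod}, one of the holomorphic functions
$u(q)-u(p_j(b(s)))$ vanishes identically. But every $x\in V_j$ near $p_j(a)$
equals $p_j(b(s))$ for $s=(P(x)-t)/\ell(x)$. So $u$ is constant on $V_j$, a
contradiction.
\end{rem}

\begin{rem}
The zero set of a single $Q$, which is the candidate for $\wt V$ in \cite{Wei},
may be too large. Take $X=\pp^2$, $L_1=\oo(2)$, $P=x_1^2+x_2^2$, $u=x_1+x_2$,
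and let $V$ consist of the germs of $\{x_2=0\}$ at $(\pm1,0)$. Then $F=Y^2-t$
and $Q=2x_1x_2$. This is why we work with the Zariski closure.
\end{rem}

\begin{rem}
The torus served only to establish (A). Theorem~\ref{main} therefore holds on
any smooth projective compactification of $\cp^n$ with very ample bundles
satisfying (A). This covers Grassmannians, a case raised in \cite{Wei}. Take
for $U$ the big cell, whose coordinates are quotients of Pl\"ucker coordinates
by the one defining $U$, and for the $L_k$ positive powers of the Pl\"ucker
bundle.
\end{rem}

\section{Proof of Theorem \ref{class}}

Let $f\in H^0(X,\oo_X(E_i))$, put $\delta=\delta_i([\wt V])$, and fix
$a=(t,P)\in\Omega$ generic for $\wt V$. Let $\Gamma\subset\wt V$ be cut out by
the sections $P_k-t_k$ with $2\le k\le n-1$ (so $\Gamma=\wt V$ if $n=2$). Every
component of $\Gamma$ has positive dimension, so it meets $C_a$ because $L_1$
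is ample. It does so at some $p_j(a)$, where, by transversality, $\Gamma$ is a
smooth curve with local coordinate $P_1$. Hence $\Gamma$ is a curve of class
$[\wt V]\cdot L_2\cdots L_{n-1}$, all its components have multiplicity one, and
$\Gamma\setminus U$ is finite.

On the normalization $\wt\Gamma$, the function $P_1$ defines a finite map
$\pi:\wt\Gamma\to\pp^1$. By \eqref{growth}, its poles are exactly the points
lying over $\Gamma\setminus U$. As a function of $t_1$, the norm $\Nm_V(f)$
thus agrees with
$$
R(\tau)=\prod_{\pi(q)=\tau}f(q),
$$
where points are counted with multiplicity. This rational function has no
finite pole, so it is a polynomial. If $f$ vanishes on a component of $\Gamma$,
then $R=0$. Otherwise $\deg R$ is the number of zeros of $f$ on the part of
$\wt\Gamma$ over $U$, whereas $f$, as a section of $\oo_X(E_i)$, has
$E_i\cdot\Gamma=\delta$ zeros on the whole of $\wt\Gamma$. So
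$\deg R\le\delta$.

Equality holds if this section vanishes at no point of the finite set
$\Gamma\setminus U$, which meets every component of $\Gamma$. That is the case
for generic $f$, since $E_i$ is very ample. Finally, generic parameters are
dense, so $\partial_1^{\,\delta+1}\Nm_V(f)=0$ on all of $\Omega$. This proves
the first assertion.

For the second, we must show that a class $\beta\in\Pic(X)$ with
$\delta_1(\beta)=\cdots=\delta_r(\beta)=0$ is zero; we then take
$\beta=[\wt V]-\alpha$. Let $S$ be a smooth connected surface cut out by
general sections of $L_2,\ldots,L_{n-1}$ (so $S=X$ if $n=2$). Since the $E_i$
span $\Pic(X)\otimes\qp$, we have
$$
\beta|_S\cdot L_1|_S=0\qquad\text{and}\qquad\beta|_S\cdot\beta|_S=0 .
$$
By the Hodge index theorem, a divisor class on $S$ which has square zero and is
orthogonal to an ample class vanishes in $H^2(S,\qp)$. By the Lefschetz
hyperplane theorem, $H^2(X,\qp)\to H^2(S,\qp)$ is injective (see \cite{GH} for
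both results). Since $X$ is smooth, projective and toric,
$\Pic(X)\simeq H^2(X,\zp)$ is torsion free \cite{Ful}. Hence $\beta=0$. \qed

\begin{rem}\label{generic}
The mere existence of functions $f_i\in H^0(X,\oo_X(E_i))$ whose norms have
degrees $\delta_i(\alpha)$ does not imply $[\wt V]=\alpha$, even if $\alpha$
has degree $N$. Take $X=\pp^1\times\pp^1$, $L_1=\oo(1,1)$, and $E_1,E_2$ of
bidegrees $(1,1)$ and $(1,2)$. Let $V$ be the germ of $\{x_1=0\}$ at the
origin, so that $[\wt V]=(1,0)$. The norm of $f_1=f_2=x_2$ has degree $1$ in
$t_1$, and $\delta_1(\alpha)=\delta_2(\alpha)=1$ for $\alpha=(0,1)$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BB} T. Brysiewicz and M. Burr, \emph{Sparse trace tests},
arXiv:2201.04268.

\bibitem{Ful} W. Fulton, \emph{Introduction to Toric Varieties}, Princeton
University Press, 1993.

\bibitem{GH} P. Griffiths and J. Harris, \emph{Principles of Algebraic
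Geometry}, Wiley, 1978.

\bibitem{HP} G. Henkin and M. Passare, \emph{Abelian differentials on singular
varieties and variations on a theorem of Lie--Griffiths}, Invent. Math.
\textbf{135} (1999), 297--328.

\bibitem{Kho} A. G. Khovanskii, \emph{Newton polyhedra and the Euler--Jacobi
formula}, Russian Math. Surveys \textbf{33} (1978), no.~6, 237--238.

\bibitem{LRS} A. Leykin, J. I. Rodriguez and F. Sottile, \emph{Trace test},
arXiv:1608.00540.

\bibitem{Rud} W. Rudin, \emph{A geometric criterion for algebraic varieties},
J. Math. Mech. \textbf{17} (1968), 671--683.

\bibitem{SVW} A. J. Sommese, J. Verschelde and C. W. Wampler, \emph{Symmetric
functions applied to decomposing solution sets of polynomial systems}, SIAM J.
Numer. Anal. \textbf{40} (2002), 2026--2046.

\bibitem{Wei} M. Weimann, \emph{An interpolation theorem in toric varieties},
arXiv:math/0612357 (December 2006); Ann. Inst. Fourier \textbf{58} (2008),
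1371--1381.

\bibitem{WW} E. T. Whittaker and G. N. Watson, \emph{A Course of Modern
Analysis}, 4th ed., Cambridge University Press, 1927.

\bibitem{Wood} J. A. Wood, \emph{A simple criterion for local hypersurfaces to
be algebraic}, Duke Math. J. \textbf{51} (1984), 235--237.

\end{thebibliography}

\end{document}
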